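\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{question}{Question}[section]
\newtheorem{theorem}[question]{Theorem}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{definition}[question]{Definition}
\newtheorem{example}[question]{Example}

\DeclareMathOperator{\cf}{cf}

\title{Simultaneous plays and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Spadaro's two theorems on topological games and chain conditions. Their basic cases say that: 1) a regular space with the playful ccc and a dense set of points of countable $\pi$-character has a countable $\pi$-base, and 2) if player two has a winning strategy in the weak Lindel\"of game of length $\omega_1$ on a countably compact regular space $X$, then $wL(X_\delta) \leq 2^{\aleph_0}$. Both follow from one counting lemma about simultaneous plays against a fixed strategy, without elementary submodels or duality theorems.
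\end{abstract}

\maketitle

\section{Introduction}

A winning strategy in an infinite game often yields a cardinal bound that the underlying covering property or chain condition is too weak to give (see \cite{ST}, \cite{BS}, \cite{ASZ}). Spadaro \cite{S} proved two theorems of this kind, one related to Suslin's Problem and one to a question of Arhangel'skii. We derive both from a single elementary lemma.

ZFC does not decide whether every linearly ordered space with the countable chain condition is separable. The \emph{playful ccc} is a stronger property: player two has a strategy for obtaining a dense union by selecting one set from each of $\omega$ many maximal disjoint open families, presented one at a time. By \cite[Theorem 3.1]{S}, a regular space with the playful ccc has a countable $\pi$-base as soon as its points of countable $\pi$-character are dense. In particular, no Suslin line has the playful ccc. The case where all points have countable $\pi$-character is due to Bella and Spadaro \cite[Theorem 3.6]{BS}.

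Let $X_\delta$ be the space obtained from $X$ by taking its $G_\delta$ sets as a base. Let $wL(Y)$ be the least infinite cardinal $\lambda$ such that each open cover of $Y$ has at most $\lambda$ members whose union is dense. Arhangel'skii's question was whether compactness of $X$ implies $wL(X_\delta) \leq 2^{\aleph_0}$. Juh\'asz \cite{J} showed that it does for ccc spaces, and Spadaro and Szeptycki \cite{SS} showed that in general it does not (see also \cite{U}). By \cite[Theorem 2.3]{S}, the bound holds for countably compact regular spaces on which player two has a winning strategy in the weak Lindel\"of game of length $\omega_1$.

Each proof in \cite{S} first converts the strategy into one for a dual game, and then plays that game inside an elementary submodel $M$. For the theorem on $X_\delta$, of which we know no other proof, one must also show that $X \cap M$ is countably compact and cover it by sets from $M$ that all miss a single non-empty open set. We avoid all of these steps by running countably many plays at once. A cluster point determines which plays may advance, and the pigeonhole principle guarantees that one of them is completed. With just one play, the same lemma gives the theorem on $\pi$-bases.

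Several ingredients are borrowed. The idea of finding a point whose open neighbourhoods are all answers of the strategy, and then counting a tree of partial plays, goes back to Galvin \cite{G}. Scheepers and Tall \cite[Theorem 2]{ST} and Bella and Spadaro \cite{BS} used it for long games. Interleaving plays according to a fixed schedule is also a familiar device (see, for instance, \cite[Section 3]{ASZ}), and our handling of $G_\delta$ sets by decreasing sequences of closures is that of \cite{S}. What we believe to be new is the use of a cluster point to link the plays. Our proof of the theorem on $\pi$-bases is a condensed form of the tree argument in \cite{BS}, shortened by means of an observation from the proof of \cite[Theorem 3.5]{S}.

Theorems 2.3 and 3.6 of \cite{S} are stated for games of arbitrary uncountable, respectively infinite, length $\kappa$, with the bound $2^{<\kappa}$. (We refer throughout to the arXiv version of July 2015.) Their proofs use a $<\kappa$-closed model of size $2^{<\kappa}$, which exists only if
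\begin{equation} \label{arith}
(2^{<\kappa})^{<\kappa}=2^{<\kappa}.
\end{equation}
This equality holds for every regular $\kappa$. We prove both theorems whenever (\ref{arith}) holds, and the one on $X_\delta$ also for every $\kappa$ of uncountable cofinality. Some restriction is unavoidable, since both statements are false for $\kappa=\beth_\omega$. This is shown by Examples \ref{exdelta} and \ref{expi}, which play no part in the proofs.

We keep the notation of \cite{S}. Spaces are non-empty, and $\kappa$ and $\lambda$ are infinite cardinals. For a space $X$, the symbols $\mathcal{O}$, $\mathcal{C}$ and $\mathcal{O}_D$ stand for the collections of open covers, of maximal disjoint families of non-empty open sets, and of open families with dense union. Let $\mathcal{A}$ be $\mathcal{O}$ or $\mathcal{C}$. In each inning $\alpha<\kappa$ of the game $G^\kappa_1(\mathcal{A}, \mathcal{O}_D)$, player one presents a family from $\mathcal{A}$ and player two selects one of its members. Player two wins when the selected sets have dense union. The case $\mathcal{A}=\mathcal{O}$ is the weak Lindel\"of game, and the case $\mathcal{A}=\mathcal{C}$, $\kappa=\omega$ defines the playful ccc. Our general references are \cite{E} and \cite{Ku}.

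\section{Arhangel'skii's problem and simultaneous plays}

Let $\sigma$ be a winning strategy for player two in $G^\kappa_1(\mathcal{A}, \mathcal{O}_D)$.

\begin{definition}
A \emph{position} is a sequence $p$ of members of $\mathcal{A}$ of length less than $\kappa$. A \emph{reply at $p$} is a set of the form $\sigma(p^\frown(\mathcal{W}))$, where $\mathcal{W} \in \mathcal{A}$.
\end{definition}

By the rules of the game, at every position $p$:
\begin{equation} \label{reply}
\text{each family in $\mathcal{A}$ has a member which is a reply at $p$.}
\end{equation}

\begin{lemma} \label{count}
Let $I$ be a non-empty set with $|I|<\cf(\kappa)$. Suppose that to each tuple $p=(p_i: i \in I)$ of positions is assigned a set $S(p)$ of at most $\lambda$ pairs $(i,R)$, where $i \in I$ and $R$ is a reply at $p_i$. Then there is a set $T$ of at most $\lambda^{<\kappa}$ tuples such that, for any non-empty open sets $(G_i: i \in I)$, some $p \in T$ satisfies
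$$R \cap G_i \neq \emptyset \quad \text{for all } (i,R) \in S(p).$$
\end{lemma}

\begin{proof}
For each $p$ and each $(i,R) \in S(p)$, fix a move of player one at $p_i$ to which $\sigma$ answers $R$. A \emph{step} from $p$ consists of choosing a pair $(i,R) \in S(p)$ and appending the corresponding move to $p_i$, leaving the other coordinates unchanged. Let $T$ be the set of tuples that can be reached from the tuple of empty positions in fewer than $\kappa$ steps, taking coordinatewise unions at limit stages. Each step offers at most $\lambda$ choices, so $|T| \leq \lambda^{<\kappa}$.

If the conclusion fails for $(G_i: i \in I)$, we can take $\kappa$ steps in a row, always choosing a pair $(i,R)$ with $R \cap G_i=\emptyset$. As $|I|<\cf(\kappa)$, some index $i$ is chosen $\kappa$ times. In that coordinate we obtain a play of length $\kappa$ in which every answer of $\sigma$ misses $G_i$. This is impossible, since $\sigma$ is winning.
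\end{proof}

Recall that in a countably compact space, a decreasing sequence of non-empty closed sets has non-empty intersection. Also, every sequence $(x_n: n<\omega)$ has a \emph{cluster point}, that is, a point whose neighbourhoods each contain $x_n$ for infinitely many $n$.

\begin{theorem} \label{delta}
Suppose that $\cf(\kappa)>\omega$ and that $X$ is regular and countably compact. If player two has a winning strategy in $G^\kappa_1(\mathcal{O}, \mathcal{O}_D)$, then $wL(X_\delta) \leq 2^{<\kappa}$.
\end{theorem}

\begin{proof}
Let $\mathcal{U}$ be an open cover of $X_\delta$, and consider a tuple $p=(p_n: n<\omega)$ of positions. By (\ref{reply}), the open sets that are not replies at $p_n$ do not cover $X$. So there is a point $x^p_n$ all of whose open neighbourhoods are replies at $p_n$. Choose a cluster point $y$ of $(x^p_n: n<\omega)$ and a set $U^p \in \mathcal{U}$ containing $y$. By regularity, $y$ has open neighbourhoods $U^p_0 \supset U^p_1 \supset \cdots$ in $X$ with $\bigcap_m \overline{U^p_m} \subset U^p$. Apply Lemma \ref{count} with $I=\lambda=\omega$ and
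$$S(p)=\{(n,U^p_m): m,n<\omega \text{ and } x^p_n \in U^p_m\}.$$
We get a set $T$ of size at most $\omega^{<\kappa}=2^{<\kappa}$, and we check that $\bigcup_{p \in T} U^p$ is dense in $X_\delta$.

Given a non-empty open subset $V$ of $X_\delta$, use regularity again to find non-empty open sets $V_0 \supset V_1 \supset \cdots$ in $X$ with $\bigcap_n \overline{V_n} \subset V$. The lemma gives $p \in T$ such that $U^p_m$ meets $V_n$ whenever $x^p_n \in U^p_m$. For each $m$ there is such an $n \geq m$, so $U^p_m$ meets $V_m$. By countable compactness,
\[
\emptyset \neq \bigcap_{m<\omega} \left(\overline{U^p_m} \cap \overline{V_m}\right) \subset U^p \cap V. \qedhere
\]
\end{proof}

For $\kappa=\omega_1$ the bound is $2^{\aleph_0}$. The next corollary covers the remaining cardinals that satisfy (\ref{arith}).

\begin{corollary} \label{anylength}
Let $\kappa$ be any uncountable cardinal and let $X$ be regular and countably compact. If player two has a winning strategy in $G^\kappa_1(\mathcal{O}, \mathcal{O}_D)$, then $wL(X_\delta) \leq (2^{<\kappa})^{\aleph_0}$.
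\end{corollary}

\begin{proof}
Only the case $\cf(\kappa)=\omega$ is left. Player two also has a winning strategy in the game of length $\kappa^+$, so Theorem \ref{delta} gives $wL(X_\delta) \leq 2^\kappa=(2^{<\kappa})^{\cf(\kappa)}$.
\end{proof}

The exponent $\aleph_0$ cannot be removed in general.

\begin{example} \label{exdelta}
Let $\kappa$ be an uncountable cardinal with $\kappa^{\aleph_0}>2^{<\kappa}$, such as $\beth_\omega$. There is a countably compact Tychonoff space $X$ on which player two has a winning strategy in $G^\kappa_1(\mathcal{O}, \mathcal{O}_D)$, but $wL(X_\delta)>2^{<\kappa}$.
\end{example}

\begin{proof}
Give $\kappa$ the discrete topology, and let $X \subset \beta\kappa$ be the union of the compact open sets $\overline{A}$, for countable $A \subset \kappa$. Each countable subset of $X$ lies in one of these sets, so $X$ is countably compact. Player two wins by covering the point $\alpha$ in inning $\alpha$.

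The branches of the tree of finite sequences from $\kappa$ yield a family $\mathcal{B}$ of $\kappa^{\aleph_0}$ countably infinite subsets of $\kappa$ with pairwise finite intersections. A countable set has infinite intersection with at most $2^{\aleph_0}$ members of $\mathcal{B}$, because these intersections are distinct. Thus, given at most $2^{<\kappa}$ countable sets $A \subset \kappa$, some $B \in \mathcal{B}$ has finite intersection with each of them. Then $\overline{B} \setminus B$ is a non-empty $G_\delta$ subset of $X$ that misses all the corresponding sets $\overline{A}$.
\end{proof}

One case is decided neither by these results nor by the argument of \cite{S}. It does not occur under GCH.

\begin{question}
Does the conclusion of Theorem \ref{delta} hold when $\cf(\kappa)=\omega$ and $\kappa^{\aleph_0} \leq 2^{<\kappa}<2^\kappa$?
\end{question}

\section{Suslin's Problem and the playful ccc}

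Let $\mathcal{P}$ be a family of non-empty open sets. It is a \emph{$\pi$-base} if each non-empty open set contains one of its members, and a \emph{local $\pi$-base at $x$} if each neighbourhood of $x$ does. The least sizes of such families are the $\pi$-weight $\pi w(X)$ and the $\pi$-character of $x$. Our goal is the following result.

\begin{theorem}[{\cite[Theorem 3.1]{S}}] \label{main}
If a regular space has the playful ccc and its points of countable $\pi$-character are dense, then it has a countable $\pi$-base.
\end{theorem}

We first recall its consequence for Suslin's Problem, for which the special case in \cite{BS} is already enough.

\begin{corollary}
A linearly ordered space with the playful ccc is separable.
\end{corollary}

\begin{proof}
The space is ccc, since otherwise player one could win by repeating an uncountable member of $\mathcal{C}$. It therefore has no strictly monotone $\omega_1$-sequence, and so it is first countable. As it is also regular, Theorem \ref{main} applies.
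\end{proof}

Theorem \ref{main} is the case $\kappa=\lambda=\omega$ of the next result.

\begin{theorem} \label{pi}
Let $X$ be a regular space whose points of $\pi$-character at most $\lambda$ are dense. If player two has a winning strategy in $G^\kappa_1(\mathcal{C}, \mathcal{O}_D)$, then $\pi w(X) \leq \lambda^{<\kappa}$.
\end{theorem}

\begin{proof}
Let $p$ be a position. A maximal disjoint subfamily of a $\pi$-base belongs to $\mathcal{C}$, so by (\ref{reply}) the non-empty open sets that are not replies at $p$ do not form a $\pi$-base. Hence there is a non-empty open set $V$ all of whose non-empty open subsets are replies at $p$. Choose a point $x_p \in V$ with a local $\pi$-base $\mathcal{P}_p$ of size at most $\lambda$, and discard the members not contained in $V$. Apply Lemma \ref{count} with $I=\{0\}$ and $S(p)=\{0\} \times \mathcal{P}_p$ to get a set $T$ of at most $\lambda^{<\kappa}$ positions.

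Given a non-empty open set $W$, take a non-empty open set $G$ with $\overline{G} \subset W$. For some $p \in T$, every member of $\mathcal{P}_p$ meets $G$. Then $x_p \in \overline{G} \subset W$, so $W$ contains a member of $\mathcal{P}_p$. Thus $\bigcup_{p \in T} \mathcal{P}_p$ is a $\pi$-base of size at most $\lambda^{<\kappa}$.
\end{proof}

The general statement in \cite[Theorem 3.6]{S} is phrased in terms of the open-open game $G^o_o(\kappa)$ (see \cite{DKZ}). In each of $\kappa$ innings, player one offers a non-empty open set and player two takes a non-empty open subset of it. Player one wins when the sets taken have dense union.

\begin{corollary} \label{openopen}
Assume (\ref{arith}), and let $X$ be a regular space whose points of $\pi$-character at most $2^{<\kappa}$ are dense. If player one has a winning strategy $\tau$ in $G^o_o(\kappa)$, then $\pi w(X) \leq 2^{<\kappa}$.
\end{corollary}

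\begin{proof}
In $G^\kappa_1(\mathcal{C}, \mathcal{O}_D)$, let player two always select a set $R$ that meets the current offer $U$ of $\tau$, and report $R \cap U$ to $\tau$ as the set taken. The reported sets have dense union, and hence so do the selected ones. Now apply Theorem \ref{pi} with $\lambda=2^{<\kappa}$.
\end{proof}

This covers every cardinal for which the statement is true.

\begin{example} \label{expi}
Suppose that (\ref{arith}) fails, as it does for $\kappa=\beth_\omega$. There is a zero-dimensional Hausdorff space $X$ of character at most $2^{<\kappa}$ on which player one has a winning strategy in $G^o_o(\kappa)$, but $\pi w(X)>2^{<\kappa}$.
\end{example}

\begin{proof}
Put $\lambda=2^{<\kappa}$ and $\mu=\cf(\kappa)$. The failure of (\ref{arith}) implies that $\kappa$ is singular and that $2^\nu<\lambda$ for all $\nu<\kappa$. So $\cf(\lambda)=\mu$ and $\mu^{++}<\kappa \leq \lambda$. Let $X=[\lambda]^{\leq \mu}$. In the manner of Pixley and Roy, take as a base the sets
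$$[A,F]=\{B \in X: A \subset B \text{ and } B \cap F=\emptyset\},$$
where $A \in X$ and $F \subset \lambda \setminus A$ is finite. This topology refines the one inherited from the Cantor cube, in which each $[A,F]$ is closed. So $X$ is Hausdorff and zero-dimensional. The sets $[A,F]$ with $A$ fixed form a local base at $A$ of size at most $\lambda$.

We claim that among any $\mu^{++}$ basic sets $[A_\alpha,F_\alpha]$ there are two that meet. We may assume that the $F_\alpha$ form a $\Delta$-system. Each $A_\alpha$ misses its root, and hence meets $F_\beta$ for at most $\mu$ indices $\beta$. Choose $\beta \geq \mu^+$ such that $F_\beta$ misses $\bigcup_{\alpha<\mu^+} A_\alpha$, and then $\alpha<\mu^+$ such that $F_\alpha$ misses $A_\beta$. The point $A_\alpha \cup A_\beta$ lies in both basic sets, which proves the claim.

Let player one offer the complement of the closure of the union of the sets taken so far, for as long as it is non-empty. During this time the sets taken are pairwise disjoint. By the claim, their union becomes dense before inning $\mu^{++}$, so player one wins.

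Finally, let $D \subset X$ have size at most $\lambda$, and write $D=\bigcup_{\xi<\mu} D_\xi$ with $|D_\xi|<\lambda$. Pick $b_\xi \in \lambda \setminus \bigcup D_\xi$ and let $B=\{b_\xi: \xi<\mu\}$. No member of $D$ contains $B$, so $D$ misses $[B,\emptyset]$. Hence $X$ has no dense set, and so no $\pi$-base, of size at most $\lambda$.
\end{proof}

\end{document}
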